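\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bB{{\bf B}}\def\bC{{\bf C}}\def\bG{{\bf G}}\def\bH{{\bf H}}
\def\bM{{\bf M}}\def\bO{{\bf O}}\def\bP{{\bf P}}\def\bS{{\bf S}}
\def\bT{{\bf T}}\def\bU{{\bf U}}\def\bX{{\bf X}}\def\bY{{\bf Y}}
\def\bZ{{\bf Z}}
\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}\def\fb{\mathfrak{b}}
\def\Lef{\mathscr{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A Short Proof of the Multiplicity Formula for Distinguished
Cuspidal Representations}
\author{Claude}
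\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hakim's multiplicity formula for distinguished cuspidal representations over
$p$-adic and finite fields is derived directly from the constructions of the
representations. The $p$-adic proof uses the vanishing of Jacquet modules and
needs no compatibility between involutions and special isomorphisms. The finite
field proof is one fixed point computation and needs no Green functions.
\end{abstract}

\tableofcontents
\parskip=.1in

\section{Introduction}

This paper gives a short proof of a formula of Hakim \cite{Hak}
(Theorem \ref{main} below) for the dimension of the space of linear forms on a
cuspidal representation that are invariant under the fixed group of an
involution. The formula covers tame supercuspidal representations of $p$-adic
groups and cuspidal Deligne-Lusztig representations of finite groups. We prove
both cases, for all odd $p$, and quote no result about distinguished
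representations.

The proof in \cite{Hak} rests on earlier work. Its $p$-adic half draws on
Hakim and Murnaghan \cite{HM} and Hakim and Lansky \cite{HL}. Its finite half is
a translation of Lusztig's formula \cite[10.6(a)]{Lus}. Our inputs are only the
constructions of the representations and general structure theory. They are
listed in \S\ref{sec:inputs} and \S\ref{sec:finiteinputs}.

In \S\ref{sec:padic}, the two hardest steps of the $p$-adic proof are replaced.
One is to show that an involution $\theta$ that contributes to the formula fixes
the vertex $x$. In \cite[Proposition 5.20]{HM} and \cite[Lemma 3.1.7]{Hak}, this
is done by removing the Heisenberg factors, twisting to depth zero, and using
cuspidality over the residue field. We observe that if $\theta x\ne x$, the
invariant form itself yields a nonzero Jacquet module of the supercuspidal
representation (Lemma \ref{vertex}). The other step is
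\cite[Proposition 4.2]{HM}, which compares $\theta$ with Yu's special
isomorphism. Once $\theta x=x$ is known, no comparison is needed, since any
discrepancy is removed by a single conjugation (Lemma \ref{weil}).

The rest of \S\ref{sec:padic} owes its ideas to the papers just cited. Lemma
\ref{sqrt} is the standard fact behind \cite[Proposition 2.12]{HM}. Lemma
\ref{levi} follows \cite[Lemmas 5.15 and 5.17]{HM} and \cite[Lemma 3.1.2]{Hak}.
Lemma \ref{orbits} does the work of several results in \cite[\S3]{HL}. The idea
of approximating unipotent elements by $\theta$-fixed ones occurs, at depth
zero, in \cite[Proposition 5.20]{HM}. Parabolic subgroups attached to two points
of the building are used in a related way by Fintzen \cite{Fin}.

In \S\ref{sec:finite}, we treat finite fields. We cut a variety into pieces
along Borel orbits, let a torus act on each piece, and reduce to an Euler
characteristic for an involution that negates all roots. This outline comes from
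\cite[\S6]{DL} and \cite{Lus}, and we claim no novelty for it. The recursion in
Lemma \ref{split} is the $q=1$ form of a relation in the Hecke module of Lusztig
and Vogan \cite{LV}. In Lusztig's strategy, as carried out recently in greater
generality by Liu and Nie \cite{LN}, one first passes to a cover whose fixed
group is connected. One then extracts an identity for Green functions and
returns to the original group through the character formula. Shi \cite{Shi1,Shi2}
has another approach, for connected spherical subgroups, based on Green
functions and Springer theory. We let the component group act on the variety
instead. One fixed point computation then gives the whole formula, including
the quadratic character, without the cover, Green functions, or the character
formula.

Finally, we use the supercuspidality of the $p$-adic representations, which is
presupposed in the statement of the theorem. The proof of this in \cite{Yu}, on
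which \cite{HakC} relies, had a gap. A correct proof is in \cite{Fin}.

\section{Statement of the main theorem}\label{sec:statement}

Let $p$ be an odd prime, let $F$ be a finite extension of $\mathbb{Q}_p$ or of
$\mathbb{F}_p$, and let $\bG$ be a connected reductive $F$-group. We write
$G=\bG(F)$, and likewise for other $F$-groups. An \emph{involution} is an
$F$-automorphism of $\bG$ of order two. The group $G$ acts on involutions by
$g\cdot\theta=\Int(g)\circ\theta\circ\Int(g)^{-1}$. For any subgroup or lattice
$S$, stable or not, $S^\theta$ denotes the set of $\theta$-fixed elements of $S$.

In each case there is a subgroup $L$ of $G$, a representation $\rho$ of $L$, and
a representation $\pi=\pi(\rho)$ of $G$. There is also a quadratic character
$\varepsilon_\theta$ of $L^\theta$ for each involution $\theta$ with
$\theta(L)=L$.

In the $p$-adic case, these objects come from \cite{HakC}:
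\begin{itemize}
\item $\bH$ is a tame twisted Levi subgroup of $\bG$ with $\bZ_\bH/\bZ_\bG$
anisotropic, $x$ is a vertex of its reduced building, and $L$ is the stabilizer
$H_x$.
\item $\rho$ is permissible \cite[Definition 2.1.1]{HakC}. In particular,
$H_{x,0+}$ acts through a character $\phi$ that is trivial on the image of
$H_{{\rm sc},x,0+}$. Here $\bH_{\rm sc}$ is the simply connected cover of
$\bH_{\rm der}$.
\item $\pi$ is the irreducible supercuspidal representation attached to $\rho$.
\item $\phi$ determines twisted Levi subgroups
$\bH=\bG^0\subsetneq\dots\subsetneq\bG^d=\bG$ and depths $0<r_0<\dots<r_{d-1}$.
Put $s_i=r_i/2$. Write $\mathfrak g^{i+1}=\mathfrak g^i\oplus\fn^i$, where
$\fn^i$ consists of the rational points of the sum of the root spaces outside
$\bG^i$.
\item $\varepsilon_\theta(h)$ is the product, over $0\le i<d$, of the quadratic
residue symbols of $\det(\Ad(h)\mid\mathfrak W_i^+)$. Here
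$\mathfrak W_i^+=(\fn^i_{x,s_i})^\theta/(\fn^i_{x,s_i+})^\theta$, a vector space
over the residue field $\mathfrak f$ of $F$.
\end{itemize}

In the finite field case:
\begin{itemize}
\item $L=T$, where $\bT$ is an elliptic maximal $F$-torus with root system $\Phi$.
\item $\rho$ is a character in general position, that is, no nontrivial rational
element of the Weyl group fixes it.
\item $\pi$ is the irreducible representation with character $\pm R_\bT^\rho$.
\item $\Phi_\theta=\{a\in\Phi:\theta a=-a\}$ is the set of roots trivial on
$(\bT^\theta)^\circ$. These roots take the values $\pm1$ on $T^\theta$, and
$\varepsilon_\theta(t)=\prod a(t)$, with one factor for each Galois orbit in
$\Phi_\theta$. (Lemma \ref{general} shows that $\theta(T)=T$ implies
$\theta(\bT)=\bT$.)
\end{itemize}

Fix a $G$-orbit $\Theta$ of involutions and an element $\theta_0\in\Theta$, and
put $\langle\Theta,\rho\rangle_G=\dim\Hom_{G^{\theta_0}}(\pi,1)$. Let
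$\vartheta$ be the $L$-orbit of some $\theta\in\Theta$ with $\theta(L)=L$, and
let $G_\theta$ be the stabilizer of $\theta$ in $G$. Put
$$\langle\vartheta,\rho\rangle_L=\dim\Hom_{L^\theta}(\rho,\varepsilon_\theta),
\qquad {\rm m}_L(\vartheta)=[G_\theta:G^\theta(G_\theta\cap L)].$$
We write $\vartheta\sim\rho$ for such an orbit when
$\langle\vartheta,\rho\rangle_L\ne0$.

\begin{theorem}[Hakim]\label{main}
$\langle\Theta,\rho\rangle_G=\sum_{\vartheta\sim\rho}{\rm m}_L(\vartheta)\,
\langle\vartheta,\rho\rangle_L$.
\end{theorem}

The factors ${\rm m}_L(\vartheta)$ disappear if one works on $X=G/G^{\theta_0}$.
For $\xi=gG^{\theta_0}$, put $\theta_\xi=g\cdot\theta_0$, so that the stabilizer
of $\xi$ is $G^{\theta_\xi}$. The group $G_\theta/G^\theta$ acts simply
transitively on the fiber of $\xi\mapsto\theta_\xi$ over $\theta$. Hence exactly
${\rm m}_L(\vartheta)$ orbits of $L$ in $X$ lie over $\vartheta$. With
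$X_L=\{\xi\in X:\theta_\xi(L)=L\}$, the theorem is therefore equivalent to
\begin{equation}\label{goal}
\langle\Theta,\rho\rangle_G=\sum_{\xi\in L\backslash X_L}
\dim\Hom_{L^{\theta_\xi}}(\rho,\varepsilon_{\theta_\xi}).
\end{equation}
This is Proposition \ref{padicmain} in the $p$-adic case and Proposition
\ref{finitemain} in the finite field case.

\section{The $p$-adic theory}\label{sec:padic}

\subsection{The inducing representation}\label{sec:inputs}

Let $v$ be the valuation of $F$, extended to $\overline F$, and let
$\mathfrak P\subset\mathfrak O$ be the maximal ideal and ring of integers of $F$.
Fix a character $\psi$ of $F$ that is trivial on $\mathfrak P$ but not on
$\mathfrak O$. Since $\bZ_\bH/\bZ_\bG$ is anisotropic, the reduced building of
$H$ embeds canonically in that of each $G^i$.

Let $J^{i+1}=(G^i,G^{i+1})_{x,(r_i,s_i)}$ be Yu's group, which has depth $r_i$
along $\bG^i$ and depth $s_i$ along the other roots of $\bG^{i+1}$. Define
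$J^{i+1}_+$ in the same way with $s_i+$ in place of $s_i$. Put
$$N=H_{x,0+}J^1\cdots J^d,\qquad K_+=H_{x,0+}J^1_+\cdots J^d_+,\qquad K=LN.$$
The groups $K_+\subset N\subset G_{x,0+}$ are pro-$p$ and normal in $K$, and $K$
contains each $G^{i+1}_{x,s_i}$. The quotient $W=N/K_+$ is the direct sum of the
$\mathbb F_p$-spaces $W_i=J^{i+1}/J^{i+1}_+$. Each $W_i$ is canonically
isomorphic to $\fn^i_{x,s_i}/\fn^i_{x,s_i+}$.

We have $\pi=\ind_K^G\kappa$. The following three facts are part of the
construction of $\kappa$ \cite[\S\S2.4--2.8, 3.9, 3.11]{HakC}.

\noindent{\bf (K1)} $K_+$ acts through a character $\hat\phi$ that extends
$\phi$. This character and all the groups above are canonically determined by
$(\bH,x,\phi)$. Inverting $\phi$ inverts $\hat\phi$ and does not change the
groups.

\noindent{\bf (K2)} The pairing
$\langle\bar n,\bar n'\rangle=\hat\phi([n,n'])$ is a nondegenerate symplectic
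form on $W$, and the $W_i$ are mutually orthogonal. Let $V=\bigotimes V_i$ be
the product of their Heisenberg-Weil representations. It carries operators
$\tau(w)$, for $w\in W$, and $\omega(h)$, for $h\in L$, with
$$\tau(w)\tau(w')=\langle w,w'\rangle^{(p+1)/2}\tau(w+w'),\qquad
\omega(h)\tau(w)\omega(h)^{-1}=\tau(hw).$$
The space of $\kappa$ is $V_\rho\otimes V$, and for some scalars $c(n)$,
$$\kappa(h)=\rho(h)\otimes\omega(h)\quad(h\in L),\qquad
\kappa(n)=c(n)\,(1\otimes\tau(\bar n))\quad(n\in N).$$

\noindent{\bf (K3)} Fix $i<d$ and write $r,s,\fn$ for $r_i,s_i,\fn^i$. Let $\bM$
be the simply connected cover of $\bG^{i+1}_{\rm der}$, and let $\bM'$ be the
preimage of $\bG^i$, so that $\fm=\fm'\oplus\fn$. Let
$e_x:\fm_{x,s+}/\fm_{x,r+}\to M_{x,s+}/M_{x,r+}$ be the canonical Moy-Prasad
isomorphism, and put $\Lambda=\fm'_{x,r}\oplus\fn_{x,s+}$. There is an
$\bM'$-invariant $X^*\in\fm^*_{x,-r}$ such that:
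\begin{itemize}
\item if $Z\in\Lambda$, the coset $e_x(Z)$ maps into $K_+$, and $\hat\phi$ takes
the value $\psi(X^*(Z))$ on its image;
\item if $a$ is a root of $\bM$ for a maximal torus of $\bM'$, and
$\mathsf h_a=d\check a(1)$, then $X^*(\mathsf h_a)=0$ when $a$ is a root of
$\bM'$, and $v(X^*(\mathsf h_a))=-r$ otherwise.
\end{itemize}
Stated on $\bM$, this includes the case in which $p$ divides
$|\pi_1(\bG_{\rm der})|$ and the construction is made in a $z$-extension.

Since $K$ is open, Mackey's formula gives, for every closed subgroup $D$ of $G$,
\begin{equation}\label{mackey}
\Hom_D(\pi,1)\cong\prod_{g\in K\backslash G/D}\Hom_{K\cap gDg^{-1}}(\kappa,1).
\end{equation}

We also need two standard facts from Bruhat-Tits theory.

\noindent{\bf (B1)} If $y$ is another point of the building of $M$ and
$Z\in\fm_{x,s+}\cap\fm_{y,s+}$, then the cosets $e_x(Z)$ and $e_y(Z)$ meet.

\noindent{\bf (B2)} Let $\bS$ be a maximal split torus of $\bH$ whose apartment
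contains $x$. Let $\bU$ be the unipotent radical of the parabolic subgroup of
$\bG$ defined by an element of $X_*(\bS)\otimes\mathbb R$. Then
$$K\cap U=(H_{x,0}\cap U)(J^1\cap U)\cdots(J^d\cap U).$$

To see these, pass to the splitting field $E$ of a tame maximal $F$-torus. For
(B1), choose the torus with $x$ and $y$ in its apartment. Both cosets are then
represented by the same product of a toral element and root elements. For (B2),
choose it in $\bH$ and containing $\bS$. Then $K\cap U$ lies in the product of
the groups $\bU_a(E)_{x,f(a)}$ over the roots $a$ of $\bU$, in any order
\cite[6.4.9]{BT}. Here $f=0$ on the roots of $\bH$ and $f=s_i$ on those of
$\fn^i$. The obstructions to descent lie in the first Galois cohomology of
$\bM(E)_{x,r+}\cap\bM(E)_{y,r+}$ and of $\bU(E)\cap\bG^i(E)_{x,r_i}$. These
vanish as in \cite[\S2]{Yu}: the groups are filtered by vector spaces over the
residue field of $E$ with semilinear Galois action, and $E/F$ is tame.

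\subsection{Symmetric involutions}

The group $L$ is Zariski dense in $\bH$, and the vertex $x$ is its only fixed
point in the reduced building of $H$. So $\theta(L)=L$ if and only if
$\theta(\bH)=\bH$ and $\theta x=x$.

\begin{definition}
An involution $\theta$ is {\bf symmetric} if $\theta(L)=L$ and $\phi$ is trivial
on $H_{x,0+}^\theta$.
\end{definition}

The lemmas of this section prove the following.

\begin{proposition}\label{summary}
Let $\theta$ be an involution.
\begin{itemize}
\item[\rm(1)] If $\Hom_{K^\theta}(\kappa,1)\ne0$, then the $K$-orbit of $\theta$
contains a symmetric involution.
\item[\rm(2)] If $\theta$ is symmetric, then $\theta(N)=N$ and
$\Hom_{K^\theta}(\kappa,1)\cong\Hom_{L^\theta}(\rho,\varepsilon_\theta)$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{sqrt}
Let $\theta$ be an automorphism of a topological group with $\theta^2=1$, and
let $P$ be a $\theta$-stable pro-$p$ subgroup. Every $\theta$-stable coset of
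$P$ contains a $\theta$-fixed element. A character $\chi$ of $P$ is trivial on
$P^\theta$ if and only if $\chi\circ\theta=\chi^{-1}$.
\end{lemma}

\begin{proof}
Suppose $gP$ is stable. Let $b$ be the unique square root in $P$ of
$g^{-1}\theta(g)$. Since $\theta$ inverts $b^2$, it inverts $b$, and so $gb$ is
fixed. Right cosets are handled by taking inverses. If $g\in P$ and
$\chi(gb)=1$, then $\chi(\theta g)=\chi(gb^2)=\chi(g)^{-1}$. The converse holds
because $P^\theta$ has no character of order two.
\end{proof}

\begin{lemma}\label{levi}
If $\hat\phi$ is trivial on $K_+^\theta$, then some element of the $K$-orbit of
$\theta$ stabilizes every $\bG^i$.
\end{lemma}

\begin{proof}
The hypothesis depends only on the $K$-orbit. Suppose that $\theta$ stabilizes
$\bG^{i+1},\dots,\bG^d$. Use the notation of (K3), and lift $\theta$ to $\bM$.
The group $M_{x,s}$ maps into $K\cap G^{i+1}$. By descending induction, it is
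enough to find an $M_{x,s}$-conjugate of $\theta$ that stabilizes $\bM'$.

Let $Z\in\Lambda^\theta$. By (B1), $e_x(Z)\cap e_{\theta x}(Z)$ is a
$\theta$-stable coset of $M_{x,r+}\cap M_{\theta x,r+}$. It contains a fixed
element, so $\psi(X^*(Z))=1$. Hence $X^*(\Lambda^\theta)\subset\mathfrak P$. As
$\Lambda^\theta$ is a direct summand of the $\mathfrak O$-module $\Lambda$, the
restriction of $X^*$ to it extends to a linear map $\Lambda\to\mathfrak P$.
Subtracting this map from $X^*$ gives an element
\begin{equation}\label{coset}
Y^*\in X^*+(\fm')^*_{x,(-r)+}+\fn^*_{x,t-r},
\end{equation}
with $t=s$, that vanishes on $\fm^\theta$. Thus $\theta Y^*=-Y^*$.

We now remove the $\fn^*$-component, as in \cite[Lemma 8.6]{Yu}. By (K3), the
map $Z\mapsto\ad^*(Z)X^*$ carries $\fn_{x,t}$ onto $\fn^*_{x,t-r}$. Suppose
(\ref{coset}) holds for some $t\ge s$, and $g\in M_{x,t}$ corresponds to
$Z\in\fn_{x,t}$ modulo depth $t+$. Then
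$\Ad^*(g)Y^*\equiv Y^*+\ad^*(Z)X^*$ modulo $\fm^*_{x,(t-r)+}$. So a suitable $g$
raises $t$ to the next jump of the filtration. The product of the successive
elements $g$ converges in $M_{x,s}$. After conjugating $\theta$ and $Y^*$ by
it, we have
$$\theta Y^*=-Y^*,\qquad Y^*\in X^*+(\fm')^*_{x,(-r)+}.$$

It remains to recover $\bM'$ from $\pm Y^*$. Identify $\fm^*$ with $\fm$ by the
Killing form, and let $Y^*_{\rm ss}$ be the semisimple part of $Y^*$. Over a
finite extension of $F$, the element $Y^*$ lies in the Lie algebra of a Borel
subgroup of $\bM'$. By the Iwasawa decomposition, this Borel subgroup contains a
split maximal torus whose apartment contains $x$. For the roots $a$ of that
torus, $v((Y^*-X^*)(\mathsf h_a))>-r$. Now $Y^*_{\rm ss}$ is conjugate under the
Borel subgroup to the toral component of $Y^*$. So, by (K3), there is a maximal
torus $\bT$ of $\bM'$ that fixes $Y^*_{\rm ss}$ and satisfies
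$$\Phi(\bM',\bT)=\{a\in\Phi(\bM,\bT):v(Y^*_{\rm ss}(\mathsf h_a))>-r\}.$$
The connected centralizer of $Y^*_{\rm ss}$ has as its roots those $a$ with
$Y^*_{\rm ss}(\mathsf h_a)=0$, so it lies in $\bM'$. By conjugacy, the displayed
equality holds for all of its maximal tori. This description of $\bM'$ is
unchanged when $Y^*$ is negated. Therefore $\theta(\bM')=\bM'$.
\end{proof}

\begin{lemma}\label{vertex}
If $\theta$ stabilizes every $\bG^i$ and $\Hom_{K^\theta}(\kappa,1)\ne0$, then
$\theta x=x$.
\end{lemma}

\begin{proof}
Let $R=\ker\hat\phi$, a normal pro-$p$ subgroup of $K$ on which $\kappa$ is
trivial. Suppose that $u\in K$ and $\theta(u)\in R$. Then $u$ and $\theta(u)$
commute modulo $R\cap\theta(R)$, so the coset $u\theta(u)(R\cap\theta(R))$ is
$\theta$-stable. A fixed element of it lies in $K^\theta\cap uR$. Thus every
$K^\theta$-invariant linear form on $\kappa$ is invariant under $u$.

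Assume that $y=\theta x$ differs from $x$. Choose an apartment of $H$ through
$x$ and $y$. The vector $y-x$ defines a proper parabolic $F$-subgroup of $\bG$.
Its unipotent radical $\bU$ is generated by the root groups whose elements are
strictly deeper at $y$ than at $x$.

We claim that $\theta(K\cap U)\subset R$, and we check this on the factors in
(B2). An element $u\in H_{x,0}\cap U$ lifts to $H_{{\rm sc},y,0+}$. So
$\theta(u)$ lifts to $H_{{\rm sc},x,0+}$, and $\phi(\theta(u))=1$ by
permissibility. An element $u\in J^{i+1}\cap U$ lifts to $(M',M)_{y,(r+,s+)}$,
in the notation of (K3). So $\theta(u)$ lifts to $(M',M)_{x,(r+,s+)}$. Since
$\psi\circ X^*$ is trivial on $\fm'_{x,r+}\oplus\fn_{x,s+}$, we get
$\theta(u)\in R$. This proves the claim.

It follows that $\Hom_{K\cap U}(\kappa,1)\ne0$. By (\ref{mackey}),
$\Hom_U(\pi,1)\ne0$. This is impossible, since $\pi$ is supercuspidal.
\end{proof}

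If $\Hom_{K^\theta}(\kappa,1)\ne0$, the same holds throughout the $K$-orbit of
$\theta$, and it forces $\hat\phi$ to be trivial on $K_+^\theta$. So Lemmas
\ref{levi} and \ref{vertex} prove part (1) of Proposition \ref{summary}. The
next lemma proves part (2), because $N^\theta$ is a compact normal subgroup of
$K^\theta$.

\begin{lemma}\label{weil}
Let $\theta$ be symmetric. Then $\theta(N)=N$ and $K^\theta=L^\theta N^\theta$.
The representation of $L^\theta$ on the $N^\theta$-fixed vectors of $\kappa$ is
isomorphic to $\rho\otimes\varepsilon_\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{sqrt}, $\theta$ carries $(\bH,x,\phi)$ to $(\bH,x,\phi^{-1})$. By
(K1), it stabilizes $N$, $K_+$ and each $\bG^i$ and $W_i$, and it inverts
$\hat\phi$. In particular, $\hat\phi$ is trivial on $K_+^\theta$. If
$k\in K^\theta$, then $L\cap kN$ is a stable coset of $L\cap N$, so it contains
a fixed element. This gives $K^\theta=L^\theta N^\theta$.

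Since $\theta$ inverts the symplectic form, its eigenspaces $W^\pm$ are
isotropic. They are complementary, so they are Lagrangian. Both are
$L^\theta$-stable. By Lemma \ref{sqrt}, $N^\theta/K_+^\theta=W^+$. As $\tau$ is
a homomorphism on $W^+$, the scalars $c(n)$ of (K2), for $n\in N^\theta$, define
an $L^\theta$-invariant character of $W^+$. This character is
$\langle w_0,\cdot\,\rangle$ for a unique $w_0\in W^-$. By uniqueness,
$L^\theta$ fixes $w_0$. So $\tau(w_0)$ commutes with $\omega(L^\theta)$, and
$$\kappa(n)=1\otimes\tau(w_0)\tau(\bar n)\tau(w_0)^{-1}\qquad(n\in N^\theta).$$
The representation in question is therefore isomorphic to
$V_\rho\otimes V^{\tau(W^+)}$.

In the Schr\"odinger model (see \cite[\S2]{Ger} or \cite[\S2]{HM}), $V_i$ is the
space of functions on $W_i^-$, and $W_i^+$ acts by multiplication by the
characters of $W_i^-$. A symplectic map $g$ that preserves both $W_i^+$ and
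$W_i^-$ acts by
$$(gf)(w)=\left(\frac{\det_{\mathbb F_p}(g\mid W_i^+)}{p}\right)f(g^{-1}w).$$
So the $W_i^+$-fixed vectors are the functions supported at $0$, and $g$ acts on
this line by the Legendre symbol shown. Finally, $W_i^+\cong\mathfrak W_i^+$ and
$\det_{\mathbb F_p}=N_{\mathfrak f/\mathbb F_p}\circ\det_{\mathfrak f}$. Hence
$L^\theta$ acts on the line $V^{\tau(W^+)}$ by $\varepsilon_\theta$.
\end{proof}

\subsection{From $K$-orbits to $L$-orbits}

Call a point $\xi\in X$ symmetric if $\theta_\xi$ is symmetric.

\begin{lemma}\label{orbits}
Two symmetric points in the same $K$-orbit are in the same $L$-orbit.
\end{lemma}

\begin{proof}
Since $K=LN$, we may take the points to be $\xi$ and $n\xi$ with $n\in N$. Put
$\theta=\theta_\xi$ and $m=n\theta(n)^{-1}\in N$. Both $\theta$ and
$\theta_{n\xi}=\Int(m)\circ\theta$ stabilize $\bH$, so $m$ normalizes the torus
$\bZ_\bH^\circ$. Over a tame splitting field, $m$ therefore permutes the weight
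spaces of this torus in $\mathfrak g$. The filtration at $x$ is the direct sum
of its intersections with these spaces, and $m\in G_{x,0+}$ acts trivially on
its graded pieces. So the permutation is trivial. The commutators of $m$ with
$\bZ_\bH^\circ$ then lie in the finite center of $\bG_{\rm der}$, and they are
trivial by connectedness. Thus $m$ lies in $H$, and hence in $L\cap N$.

The coset $(L\cap N)n$ is therefore $\theta$-stable. By Lemma \ref{sqrt},
$n\in LG^\theta$, and so $n\xi\in L\xi$.
\end{proof}

\begin{proposition}\label{padicmain}
Formula {\rm(\ref{goal})} holds in the $p$-adic case.
\end{proposition}

\begin{proof}
By (\ref{mackey}), $\Hom_{G^{\theta_0}}(\pi,1)$ is the product of the spaces
$\Hom_{K^{\theta_\xi}}(\kappa,1)$ over $\xi\in K\backslash X$. By Proposition
\ref{summary} and Lemma \ref{orbits}, it is the product of the spaces
$\Hom_{L^{\theta_\xi}}(\rho,\varepsilon_{\theta_\xi})$ over the $L$-orbits of
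symmetric points. The other points of $X_L$ contribute zero to (\ref{goal}),
because a quadratic character is trivial on the pro-$p$ group
$H_{x,0+}^{\theta_\xi}$.
\end{proof}

\section{The finite field theory}\label{sec:finite}

Now $F$ is finite. We identify varieties with their $\overline F$-points and
write $\sigma$ for the Frobenius map. Fix a Borel subgroup $\bB=\bT\bU$, and put
$\bU'=\sigma\bU$. The main step is the computation of Lefschetz numbers in
Proposition \ref{lefschetz}.

\subsection{Signs and general position}

Let $\Psi\subset\Phi$ be stable under $\sigma$ and $-1$. Write $\sgn(\Psi)$ for
the sign of $\sigma$ as a permutation of $\Psi$. Then
\begin{equation}\label{sign}
\sgn(\Psi)=(-1)^{\#\{\sigma\text{-orbits in }\Psi\}}
=(-1)^{\#\{a\in\Psi\,:\,a>0,\ \sigma a<0\}}.
\end{equation}
The first equality holds because $|\Psi|$ is even. For the second, compose
$\sigma$ with the transposition of $\pm\sigma a$ for each root $a$ counted. The
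result permutes the positive and the negative roots in the same way, so it is
even.

By (\ref{sign}) and \cite[\S7.5]{Car}, the character of $\pi$ is
$\sgn(\Phi)R_\bT^\rho$. If $\theta$ is an involution that stabilizes $\bT$ and
$t\in T^\theta$, put $\Phi_{\theta,t}=\{a\in\Phi_\theta:a(t)=1\}$. Then
(\ref{sign}) also gives
\begin{equation}\label{eps}
\sgn(\Phi_{\theta,t})=\sgn(\Phi_\theta)\,\varepsilon_\theta(t).
\end{equation}

\begin{lemma}\label{general}
Let $\theta$ be an involution with $\theta(T)=T$. Then $\theta(\bT)=\bT$. If
moreover $\rho|T^\theta=\varepsilon_\theta$, then $\sgn(\Phi_\theta)=\sgn(\Phi)$.
\end{lemma}

\begin{proof}
(Compare \cite[\S5]{DL} and \cite[\S10]{Lus}.) Consider the group generated by
the reflections in a nonempty $\sigma$-stable set of roots. On this group, the
map $w\mapsto w^{-1}\sigma(w)$ only takes values of determinant one, so it is
not injective. Hence the group contains a rational element $w\ne1$.

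If some roots were trivial on $T$, the set of such roots would give an element
$w$ that fixes $T$ pointwise, contrary to general position. So
$\bT=Z_\bG(T)^\circ$, and $\bT$ is $\theta$-stable.

Suppose that $\rho|T^\theta=\varepsilon_\theta$. Then $\rho$ is trivial on
$T\cap(\bT^\theta)^\circ$. If $\theta$ fixed some roots, their coroots would
take values in $(\bT^\theta)^\circ$. The set of such roots would give an element
$w$ with $w(t)t^{-1}\in T\cap(\bT^\theta)^\circ$ for all $t\in T$, and again $w$
would fix $\rho$. So the four-group $\{\pm1,\pm\theta\}$ acts freely on
$\Phi-\Phi_\theta$. A permutation that commutes with this action is a product of
translations within one orbit and exchanges of two orbits. These consist of two
and four transpositions, respectively. Thus $\sgn(\Phi-\Phi_\theta)=1$.
\end{proof}

\subsection{Lefschetz numbers and Borel orbits}\label{sec:finiteinputs}

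Let $g$ be an automorphism of finite order of a quasiprojective variety $\bZ$.
Write $\Lef(g,\bZ)$ for its alternating trace on compactly supported $\ell$-adic
cohomology, and put $\chi(\bZ)=\Lef(1,\bZ)$. We use the following standard
properties \cite[\S3]{DL}, \cite[Chapter 10]{DM}.

\noindent{\bf (E1)} If $g$ permutes the pieces of a finite partition into
locally closed subsets, then $\Lef(g,\bZ)$ is the sum of its values on the
stable pieces. An equivariant morphism whose fibers are affine spaces of a fixed
dimension, such as a bijection, preserves $\Lef$. Also, $\chi$ is multiplicative
on products.

\noindent{\bf (E2)} If a finite group $A$ acts on $\bZ$ and commutes with $g$,
then $\Lef(g,\bZ/A)$ is the average of $\Lef(gc,\bZ)$ over $c\in A$.

\noindent{\bf (E3)} If the order of $g$ is prime to $p$, then
$\Lef(g,\bZ)=\chi(\bZ^g)$. If a torus $\bS$ acts on an affine variety $\bZ$,
then $\chi(\bZ)=\chi(\bZ^\bS)$.

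These three properties imply a fourth.

\noindent{\bf (E4)} If the fibers of a surjective morphism $\bZ'\to\bZ$ are the
orbits of a freely acting group of order $n$ prime to $p$, then
$\chi(\bZ')=n\chi(\bZ)$.

Let $\bC=(\bG^{\theta_0})^\circ$ and $\bX=\bG/\bC$. For $\xi=g\bC$, put
$\theta_\xi=g\cdot\theta_0$, an automorphism over $\overline F$. The stabilizer
of $\xi$ is $(\bG^{\theta_\xi})^\circ$. Let
$\bX_\bT=\{\xi\in\bX:\theta_\xi(\bT)=\bT\}$. This set is stable under $\bT$ and
$\sigma$.

We recall from \cite{Spr} and \cite{HW} that $\bB$ has finitely many orbits on
$\bX$. Moreover, for each $\xi$, the group $\bU^{\theta_\xi}$ is connected, and
the $\theta_\xi$-stable maximal tori of $\bB$ form a single nonempty orbit under
it. Now $u\mapsto u^{-1}\bT u$ is a bijection from $\bU$ to the set of maximal
tori of $\bB$, and $u\xi\in\bX_\bT$ exactly when $u^{-1}\bT u$ is
$\theta_\xi$-stable. This gives:

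\noindent{\bf (O)} $\bX_\bT$ is a finite union of $\bT$-orbits, and it meets
each $\bU$-orbit in $\bX$ in exactly one point. The same holds for $\bU'$.

\subsection{Involutions that negate every root}

\begin{lemma}\label{split}
Let $\bM$ be a connected reductive group over $\overline F$ with maximal torus
$\bT$. Let $\theta$ be an automorphism of $\bM$ with $\theta^2=1$ that
stabilizes $\bT$ and negates every root. Let $\bB_1=\bT\bU_1$ and $\bB_2$ be
Borel subgroups that contain $\bT$. Let $\bO$ be the set of $m\in\bM$ such that
$(m\cdot\theta)(\bB_2)$ is opposite to $\bB_2$. Then
$$\bO=\bB_2(\bM^\theta)^\circ=\bB_2\bM^\theta,\qquad
\chi(\bU_1\cap\bO)=(-1)^{\dim\bU_1/(\bU_1\cap\bB_2)}.$$
\end{lemma}

\begin{proof}
Let $\mathscr O$ be the set of Borel subgroups opposite to their images under
$\theta$. It is $\bM^\theta$-stable and contains $\bB_1$ and $\bB_2$. Also,
$m\in\bO$ means that $m^{-1}\bB_2m\in\mathscr O$. The Lie algebra $\fb$ of a
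member of $\mathscr O$ satisfies $\fm=\fb+\theta\fb=\fb+\fm^\theta$. So every
$(\bM^\theta)^\circ$-orbit in $\mathscr O$ is open in the flag variety, and
there is only one. This proves the first assertion.

Let $\mathscr C_w$ denote the Schubert cells in $\bM/\bB_1$. The map
$u\mapsto u^{-1}\bB_2u$ sends $\bU_1$ onto a cell of dimension
$\dim\bU_1/(\bU_1\cap\bB_2)$, and its fibers are affine spaces. So we must show
that $\chi(\mathscr O\cap\mathscr C_w)=(-1)^{\ell(w)}$. This is clear for $w=1$.
By induction, it suffices to prove that
$$\chi(\mathscr O\cap(\mathscr C_w\cup\mathscr C_{ws}))=0$$
when $s$ is a simple reflection and $\ell(ws)>\ell(w)$. Here
$\mathscr C_w\cup\mathscr C_{ws}\cong\mathscr C_w\times\mathbb P^1$. Each line
is a translate of $\bP/\bB_1$, where $\bP$ is the parabolic subgroup generated
by $\bB_1$ and $s$.

A line that meets $\mathscr O$ has exactly two points outside $\mathscr O$. To
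see this, translate by $\bM^\theta$ so that the line is $\bP/\bB_1$. This is the
flag variety of the Levi factor $\bP\cap\theta(\bP)$. A point of it lies in
$\mathscr O$ exactly when $\theta$ moves the corresponding Borel subgroup of
the Levi factor. And an automorphism of $\mathbb P^1$ of order two has two fixed
points, since $p$ is odd.

Let $\mathscr D\subset\mathscr C_w$ be the open set that parametrizes the lines
meeting $\mathscr O$. Let $\mathscr D'$ be the complement of $\mathscr O$ in
$\mathscr D\times\mathbb P^1$. The variety of ordered pairs of distinct points
of $\mathscr D'$ on a common line maps bijectively to $\mathscr D'$. Applying
(E4) to the exchange of the two points gives
$\chi(\mathscr D')=2\chi(\mathscr D)=\chi(\mathscr D\times\mathbb P^1)$, as
required.
\end{proof}

\subsection{The fixed point computation}

Let $\bY=\{g\in\bG:\sigma(g)g^{-1}\in\bU'\}$ be the Deligne-Lusztig variety,
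with $T$ acting on the left and $G$ on the right. By the definition of
$R_\bT^\rho$ and (E2),
\begin{equation}\label{average}
\langle\Theta,\rho\rangle_G=\frac{\sgn(\Phi)}{|T|}\sum_{t\in T}\rho(t)\,
\Lef(t,\bY/G^{\theta_0}).
\end{equation}

\begin{proposition}\label{lefschetz}
For every $t\in T$,
$$\Lef(t,\bY/G^{\theta_0})=\sum_{\xi\in X_L,\ t\xi=\xi}
\sgn(\Phi_{\theta_\xi,t}).$$
\end{proposition}

\begin{proof}
The finite group $A=G^{\theta_0}/C$ acts freely on $\bX$ on the right, and it
commutes with $\bG$ and $\sigma$. Lang's theorem for $\bC$ shows that
$\bX^\sigma/A=X$. It also shows that $g\mapsto(g\bC,\sigma(g)g^{-1})$ is a
bijection from $\bY/C$ to
$$\Sigma=\{(\xi,v)\in\bX\times\bU':\sigma\xi=v\xi\}.$$
Fix $c\in A$. The pair $\gamma=(t,c)$ acts on $\bX$ by $\xi\mapsto t\xi c$, and
on $\bU$ and $\bU'$ by conjugation by $t$. We will show that
\begin{equation}\label{claim}
\Lef(\gamma,\Sigma)=\sum_{\eta\in\bX_\bT^\sigma,\ \gamma\eta=\eta}
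\sgn(\Phi_{\theta_\eta,t}).
\end{equation}
The proposition follows by averaging over $c$. Indeed, $\bX_\bT^\sigma/A=X_L$ by
Lemma \ref{general}. Each $t$-fixed point of $X_L$ has $|A|$ preimages, and each
preimage is fixed by $(t,c)$ for exactly one $c$.

\emph{Partition.} By (O), $\Sigma$ is partitioned by the conditions
$\xi\in\bU\Omega$, where $\Omega$ runs over the $\bT$-orbits in $\bX_\bT$. Only
the $\gamma$-stable orbits contribute. Fix one, and put
$$\Sigma_\Omega=\{(\eta,u,v)\in\Omega\times\bU\times\bU':\sigma\eta=vu\eta\}.$$
The map $(\eta,u,v)\mapsto(u\eta,\sigma(u)v)$ sends $\Sigma_\Omega$ onto the
corresponding piece of $\Sigma$. By (O), its fibers are isomorphic to the affine
spaces $\bU^{\theta_\eta}$. So the piece contributes
$\Lef(\gamma,\Sigma_\Omega)$. The element $c$ acts on $\Omega$ like an element
of $\bT$, and $A$ acts freely, so the order of $c$ is prime to $p$. By (E3), the
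contribution is $\chi(\Sigma_\Omega^\gamma)$.

Since $\gamma$ commutes with $\bT$, it fixes either no point of $\Omega$ or all
of them. We may assume it fixes all of them. Then $\theta_\eta(t)=t$ for all
$\eta\in\Omega$.

\emph{A torus action.} Let $\bT_+=(\bT^{\theta_\eta})^\circ$. This is the
identity component of the common stabilizer in $\bT$ of the points
$\eta\in\Omega$. Let $\bS$ be the identity component of
$\{s\in\bT:s^{-1}\sigma(s)\in\sigma\bT_+\}$, a torus of the same dimension as
$\bT_+$. For $s\in\bS$ we have $\sigma(s\eta)=s\sigma(\eta)$. So $\bS$ acts on
$\Sigma_\Omega^\gamma$ by $(\eta,u,v)\mapsto(s\eta,sus^{-1},svs^{-1})$. There
are no fixed points unless $\bS=\bT_+$, which is equivalent to
$\sigma\bT_+=\bT_+$. If this fails, then $\Omega^\sigma$ is also empty, and
$\Omega$ contributes zero to both sides of (\ref{claim}).

Assume, then, that $\sigma\bT_+=\bT_+$. Let $\bM$ be the connected centralizer
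of $t$ and $\bT_+$ in $\bG$. It is reductive and stable under $\sigma$ and each
$\theta_\eta$. Its roots are those $a$ with $\theta_\eta a=-a$ and $a(t)=1$. Put
$\bU_1=\bU\cap\bM$ and $\bU_2=\bU'\cap\bM$. By (E3),
$\chi(\Sigma_\Omega^\gamma)=\chi(\bZ)$, where
$$\bZ=\{(\eta,u,v)\in\Omega\times\bU_1\times\bU_2:\sigma\eta=vu\eta\}.$$
We apply Lemma \ref{split} with $\bB_j=\bT\bU_j$ and $\theta=\theta_\eta$.

Suppose that $(\eta,u,v)\in\bZ$. Then $(vu)\cdot\theta_\eta=\theta_{\sigma\eta}$
stabilizes $\bT$ and negates the roots of $\sigma\bM=\bM$. So $vu$ lies in
$\bO=\bB_2(\bM^{\theta_\eta})^\circ$, and $\sigma\eta\in\bU_2\Omega$. By (O),
$\sigma\eta\in\Omega$. Hence $\Omega$ is $\sigma$-stable, and $\Omega^\sigma$ is
nonempty by Lang's theorem. So once more, if $\Omega^\sigma$ is empty, then
$\Omega$ contributes zero to both sides.

\emph{Two coverings.} We may now fix $\eta\in\Omega^\sigma$. The torus
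$\overline\bT=\bT/\bT_+$ acts on $\Omega$, and on $\bM$ by conjugation. Its
subgroups
$$D=\{s:s\eta=\eta\},\qquad
D'=\{s:s\eta\in\Omega^\sigma\}=\{s:s^{-1}\sigma(s)\in D\}$$
are finite of order prime to $p$, and $[D':D]=|\Omega^\sigma|$. Consider
$$\widetilde\bZ=\{(s,u,v)\in\overline\bT\times\bU_1\times\bU_2:
s^{-1}\sigma(s)\eta=vu\eta\}.$$
The map $(s,u,v)\mapsto(s\eta,sus^{-1},svs^{-1})$ sends $\widetilde\bZ$ onto
$\bZ$. Its fibers are the orbits of the free action of $D$ given by
$(s,u,v)\mapsto(sz^{-1},zuz^{-1},zvz^{-1})$.

The map $(s,u,v)\mapsto u$ has image
$\{u\in\bU_1:u\eta\in\bB_2\eta\}=\bU_1\cap\bO$, by Lang's theorem and Lemma
\ref{split}. Given $u$, the point $vu\eta\in\Omega$ is determined, by (O). So is
$v$, because the involution attached to that point sends $\bU_2$ to its opposite
and hence fixes no nontrivial element of $\bU_2$. The fibers are therefore the
orbits of $D'$ acting on $s$ by translation.

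By (E4), $|D|\chi(\bZ)=\chi(\widetilde\bZ)=|D'|\chi(\bU_1\cap\bO)$. Since
$\bU_2=\sigma\bU_1$, Lemma \ref{split} and (\ref{sign}) give
$$\chi(\bZ)=|\Omega^\sigma|\sgn(\Phi_{\theta_\eta,t}).$$
This is the contribution of $\Omega$ to the right side of (\ref{claim}).
\end{proof}

\begin{proposition}\label{finitemain}
Formula {\rm(\ref{goal})} holds in the finite field case.
\end{proposition}

\begin{proof}
Substitute Proposition \ref{lefschetz} and (\ref{eps}) into (\ref{average}), and
group the points $\xi$ into $T$-orbits. This gives
$$\langle\Theta,\rho\rangle_G=\sum_{\xi\in T\backslash X_L}
\sgn(\Phi)\sgn(\Phi_{\theta_\xi})\,\frac1{|T^{\theta_\xi}|}
\sum_{t\in T^{\theta_\xi}}\rho(t)\,\varepsilon_{\theta_\xi}(t).$$
The inner average is
$\dim\Hom_{T^{\theta_\xi}}(\rho,\varepsilon_{\theta_\xi})$. When it is nonzero,
the sign in front of it is $+1$, by Lemma \ref{general}.
\end{proof}

Together with Proposition \ref{padicmain}, this proves Theorem \ref{main}.

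\end{document}
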